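\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The smallest Mealy automaton of intermediate growth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We give a short, self-contained proof of the theorems of Bartholdi, Reznykov
and Sushchansky on the automaton $I_2$: the presentations of its monoid and of
the quotients acting on words of fixed length, the growth series, and the sharp
asymptotics. The main observation is that every element outputs a fixed word
and then a threshold function of the letters read so far, and that its normal
form can be read off from these data. We also correct the constant in the
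asymptotics, which is
\[
  \gamma_{I_2}(n)\sim 2^{5/4}3^{3/4}\pi^{-2}n^{1/4}\exp\bigl(\pi\sqrt{n/6}\bigr).
\]
\end{abstract}

\section{Introduction}

The growth function of a Mealy automaton, which goes back to
Grigorchuk~\cite{G}, counts the states that remain when the powers of the
automaton are minimized. Reznykov and Sushchansky~\cite{RS} found an automaton
$I_2$, with two states and two letters, for which this function is faster than
every polynomial and slower than every exponential. They gave a normal form and
an infinite presentation for its monoid $S$. Bartholdi, Reznykov and
Sushchansky~\cite{BRS} shortened that proof, presented the quotients $W_n$
acting on words of length $n$, and computed the growth series and their
asymptotics. Theirs is the simplest earlier proof known to us.

Most of the work in~\cite{BRS} goes into showing that different normal forms act
differently. Two normal forms are compared in several cases, according to their
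last letters and last exponents. They are multiplied by auxiliary elements that
depend on the case, reduced again, and evaluated on a test word. A second case
analysis then deals with $W_n$.

In this paper both analyses are replaced by one calculation,
Lemma~\ref{lem:action}. We work with the transformations $U$, ``change the first
$0$ to $1$'', and $D$, ``change the first $1$ to $0$'', and cut a normal form
after its longest run. If this run has length $N$, then the first $N$ output
letters do not depend on the input, and the next one only tests whether the
number of $1$'s read exceeds a threshold. This displays all the parameters of
the normal form. It also shows on which level they become visible, so $S$ and
all the $W_n$ are handled together (Theorem~\ref{th:semigroup}). The growth
series (Theorem~\ref{th:series}) follow by counting. For the asymptotics
(Theorem~\ref{th:estimates}), one saddle-point estimate takes the place of the
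results of Richmond and of Lavrik-M\"annlin quoted in~\cite{BRS}. None of our
proofs relies on a result from the references.

Several ingredients come from earlier work. The normal form is that
of~\cite{RS,BRS} in other letters, and we count it as in~\cite{BRS}. The word
$v$ of Lemma~\ref{lem:action} occurs in the test-word computation of~\cite{BRS},
and Proposition~\ref{prop:minimal} refines the width invariant used there. The
maps $U$ and $D$ are known in the theory of hysteresis: they define the Preisach
graph of the identity permutation~\cite{TM,FMT}. In that language the defining
relations express return point memory, and products with monotone run lengths
describe the shortest paths from the all-zero state~\cite{FMT}. The analytic
argument is of a classical kind, and its bound away from the saddle point
follows Newman~\cite{N}.

\section{Main results}

The two states of $I_2$ act on finite words over $\{0,1\}$ by fixing the empty
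word and by the rules
\begin{equation}\label{eq:automaton}
\begin{aligned}
 f_0(0u)&=1f_0(u), &\qquad f_0(1u)&=0f_0(u),\\
 f_1(0u)&=1f_1(u), &       f_1(1u)&=1f_0(u).
\end{aligned}
\end{equation}
Let $S$ be the semigroup generated by $f_0$ and $f_1$, and let $W_n$ be its
image in the transformations of $\{0,1\}^n$. For $p\ge0$ consider the relation
\[
 r_p:\quad f_1(f_0f_1)^p(f_1f_0)^pf_1^2=f_1(f_0f_1)^p(f_1f_0)^p,
\]
and put $c_m=f_1(f_0f_1)^{m-1}$ for $m\ge1$. The statements below are the main
results of~\cite{BRS}, with the correction explained in
Remark~\ref{rem:constant}. The remaining notation is defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{th:semigroup}
\begin{enumerate}
\item $S$ is the monoid
$\langle f_0,f_1\mid f_0^2=1;\ r_p,\ p\ge0\rangle$. None of these relations
follows from the others, and $S$ has no finite presentation. Its word problem
can be solved in polynomial time.
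\item For every $n\ge1$,
\[
 W_n=\langle f_0,f_1\mid f_0^2=1;\ r_p,\ 0\le p\le n-2;\
 c_nf_0=c_nf_1=c_n\rangle.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dimension}
We have $|W_n|=2+(2n-1)2^n$, and the Hausdorff dimension of $S$ is $0$.
\end{corollary}

Let $q(n)$ be the number of partitions of $n$ into distinct odd parts, and let
\[
 \Psi(X)=\sum_{n\ge0}q(n)X^n=\prod_{m\ge1}(1+X^{2m-1}).
\]

\begin{theorem}\label{th:series}
The growth series are
\[
 \Delta_S(X)=(1+X)\Bigl(1+\frac{X}{1-X}\Psi(X)\Bigr),
\]
\[
 \Gamma_{I_2}(X)=\frac{\Delta_S(X)}{1-X^2},\qquad
 \Gamma_S(X)=\frac{\Delta_S(X)}{1-X}.
\]
\end{theorem}

\begin{theorem}\label{th:estimates}
As $n\to\infty$,
\begin{align*}
 \delta_S(n)&\sim\frac{4\sqrt6}{\pi}\sqrt n\,q(n)
   \sim\frac{2^{3/4}3^{1/4}}{\pi}\,n^{-1/4}\exp\bigl(\pi\sqrt{n/6}\bigr),\\
 \gamma_{I_2}(n)&\sim\frac{24}{\pi^2}\,n\,q(n)
   \sim\frac{2^{5/4}3^{3/4}}{\pi^2}\,n^{1/4}\exp\bigl(\pi\sqrt{n/6}\bigr),\\
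 \gamma_S(n)&\sim\frac{48}{\pi^2}\,n\,q(n)
   \sim\frac{2^{9/4}3^{3/4}}{\pi^2}\,n^{1/4}\exp\bigl(\pi\sqrt{n/6}\bigr).
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:order}
Both $\gamma_{I_2}$ and $\gamma_S$ have the growth order of $\exp\sqrt n$.
\end{corollary}

\begin{remark}\label{rem:constant}
The estimates in terms of $q(n)$ agree with~\cite{BRS}, but the constants in
the last column are printed there $2^{5/4}$ times larger. The reason is that
\cite{BRS} uses $2^{-1/2}$ in place of $2^{-7/4}$ in the classical formula
\begin{equation}\label{eq:q}
 q(n)\sim2^{-7/4}3^{-1/4}n^{-3/4}\exp\bigl(\pi\sqrt{n/6}\bigr),
\end{equation}
which is proved again in Section~\ref{sec:asymptotics}. As an illustration,
$q(54)=133$ by~\cite{O}; formula~\eqref{eq:q} gives about $140.5$, and the
larger constant gives about $334$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Transformations are composed from right to left. We call $\{0,1\}^n$ the
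\emph{level}~$n$. Elements of $S$ preserve lengths and prefixes, so the action
on one level determines the action on all lower levels. A \emph{run} in a word
is a maximal block of equal letters.

The \emph{length} of $s\in S$ is the least number of factors $f_0,f_1$ with
product $s$; the identity has length $0$. Let $\delta_S(n)$ and $\gamma_S(n)$
count the elements of length $n$ and of length at most $n$, respectively. The
states of the $n$th power of $I_2$ act as the products of exactly $n$
generators, and minimization identifies states with the same action. Thus
$\gamma_{I_2}(n)$ is the number of elements of $S$ that are such products. The
generating series, over $n\ge0$, of $\delta_S,\gamma_S,\gamma_{I_2}$ are
$\Delta_S,\Gamma_S,\Gamma_{I_2}$.

We write $f\sim g$ if $f/g\to1$. Two functions have the same \emph{growth order}
if $f(n)\le Cg(Cn)$ and $g(n)\le Cf(Cn)$ for some integer $C$ and all large $n$.
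The \emph{Hausdorff dimension} of $S$ is
$\liminf_n\log|W_n|/\log 4^{2^n-1}$, where $4^{2^n-1}$ is the number of
endomorphisms of the rooted binary tree of depth $n$.

\section{The semigroup $S$}

\subsection{Properties of automatic transformations}

The map $f_0$ complements every letter, so $f_0^2=1$. Put
\[
 D=f_0f_1,\qquad U=f_1f_0=f_0Df_0 .
\]
By~\eqref{eq:automaton}, $D(0u)=0D(u)$ and $D(1u)=0u$. Hence \emph{$D$ changes
the first $1$ of a word to $0$, and $U$ changes the first $0$ to $1$}; a word
with no such letter is left alone. Conjugation by $f_0$ exchanges $U$ with $D$
and $0$ with $1$.

Consider the abstract monoid $F=\langle f_0,f_1\mid f_0^2=1\rangle$. Since
$f_1=Uf_0$, it is also $\langle f_0,U\mid f_0^2=1\rangle$. This is the
semidirect product of the free monoid $\{U,D\}^*$ with the group $\{1,f_0\}$
exchanging the two letters. So each element of $F$ is uniquely
\[
 wf_0^{\epsilon},\qquad w\in\{U,D\}^*,\quad\epsilon\in\{0,1\}.
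\]
Multiplying $r_{m-1}$ by $f_0$ on the left or on the right, and using
$f_1^2=UD$, we obtain its two equivalent forms
\[
 R_m:\qquad D^mU^mD=D^mU^{m-1},\qquad U^mD^mU=U^mD^{m-1}.
\]
Thus applying $r_{m-1}$ to $wf_0^\epsilon\in F$ means applying one of the
rules $R_m$ inside $w$ and keeping $\epsilon$.

\begin{lemma}\label{lem:relations}
The relations $R_m$, $m\ge1$, hold in $S$.
\end{lemma}

\begin{proof}
It suffices to check the first one on a word $u$ of length at least $m$. If $u$
has a $1$ among its first $m$ letters, then the zero created by $D$ is among the
first $m$ zeros of $Du$, so already $U^mDu=U^{m-1}u$. Otherwise $u$ and $Du$
both begin with $0^m$. Since $D^iU^i$ fixes every word beginning with $0^i$,
both sides then send $u$ to $Du$.
\end{proof}

\subsection{Normal forms}

Call $wf_0^\epsilon$ a \emph{normal form} if $w$ contains no left-hand side of
any $R_m$. The rules shorten $w$, so they bring every element to a normal form.
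Write a nonempty $w$ as a product of runs $Z_1^{m_1}\cdots Z_r^{m_r}$, where
$Z_1,Z_2,\dots$ alternate between $U$ and $D$. A left-hand side occurs exactly
when some run, neither the first nor the last, is no longer than its
predecessor. Normal forms are therefore characterized by
\begin{equation}\label{eq:runs}
 m_1<m_2<\dots<m_{r-1},\qquad m_r\ge1\text{ arbitrary}.
\end{equation}
The \emph{height} $N$ of a normal form is the length of a longest run of $w$;
the forms $1$ and $f_0$ have height $0$. For $N\ge1$, cutting after the first
longest run gives a unique expression
\begin{equation}\label{eq:normal}
 w=Z_1^{m_1}\cdots Z_k^{m_k}\,Z_{k+1}^{\,j},\qquad
 0<m_1<\dots<m_k=N,\quad 0\le j\le N.
\end{equation}
Let $z_i$ be the letter that $Z_i$ writes, namely $1$ for $U$ and $0$ for $D$,
and put
\[
 v=z_1^{m_1}z_2^{m_2-m_1}\cdots z_k^{m_k-m_{k-1}}\in\{0,1\}^N.
\]
This is the decomposition of $v$ into runs. So the possible products
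$Z_1^{m_1}\cdots Z_k^{m_k}$ correspond bijectively to the words $v\in\{0,1\}^N$,
and a normal form of height $N$ is the same thing as a triple $(v,j,\epsilon)$.

\begin{lemma}\label{lem:action}
For $w$ as in~\eqref{eq:normal} and $u\in\{0,1\}^{N+1}$,
\[
 w(u)=\begin{cases}
   v\,z_k     &\text{if $u$ contains more than $j$ letters $z_k$},\\
   v\,z_{k+1} &\text{otherwise}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
By symmetry let $Z_k=U$. If $u$ has more than $j$ ones, then $D^ju$ has at most
$N$ zeros, so $U^ND^ju=1^N1$. Otherwise $D^ju=0^{N+1}$, so $U^ND^ju=1^N0$. Now
apply $Z_i^{m_i}$ for $i=k-1,\dots,1$. Each of these factors meets a word
beginning with $z_{i+1}^{m_{i+1}}$, so it just overwrites the first $m_i$
letters with $z_i$. Together they turn the prefix $1^N$ into $v$.
\end{proof}

For example, $DU^3D^2$ sends a word of length four to $0111$ if it has more than
two ones, and to $0110$ if not.

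\begin{proposition}\label{prop:distinct}
A normal form of height $N$ is constant on level $n$ if and only if $n\le N$.
Distinct normal forms of height less than $n$ act differently on level $n$.
\end{proposition}

\begin{proof}
The first claim is clear for $1$ and $f_0$. For $N\ge1$ it follows from
Lemma~\ref{lem:action}, in which both cases occur because $0\le j\le N$.

Suppose we know the action of $s=wf_0^\epsilon$ on a level $n>N$. By the first
claim we know $N$. If $N=0$, level $1$ distinguishes $1$ from $f_0$. Otherwise
apply Lemma~\ref{lem:action}. The constant value on level $N$ is $v$. The word
$s(z_k^{N+1})$ ends in $z_k$ if and only if $\epsilon=0$. So we know $\epsilon$,
hence the action of $w$ on level $N+1$, hence the threshold $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:semigroup}}

\begin{proposition}\label{prop:minimal}
None of the relations $f_0^2=1,r_0,r_1,\dots$ follows from the others.
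\end{proposition}

\begin{proof}
Each $r_p$ has $f_1$ on both sides, so none of them applies to $f_0^2$. It
remains to show that the rules $R_m$ with $m\ne N$ cannot transform $U^ND^NU$
into $U^ND^{N-1}$.

Read a word from left to right as a walk on $\mathbb Z$ starting at $0$, with
steps $+1$ for $U$ and $-1$ for $D$. The two sides of a rule $R_m$ have the same
endpoints and visit the same interval, of length $m$. So every word obtained
from $U^ND^NU$ visits exactly $[0,N]$, and no rule with $m>N$ ever applies. This
settles $N=1$. A rule with $m<N$ alters a part of the walk that visits at most
one of the points $0$ and $N$, so it does not change which of the two is visited
last. For $N\ge2$ that point is $0$ for $U^ND^NU$, and $N$ for $U^ND^{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:semigroup}]
1. The relations hold by Lemma~\ref{lem:relations}, they bring every word to a
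normal form, and distinct normal forms are distinct in $S$ by
Proposition~\ref{prop:distinct}. So they present $S$. If $S$ were finitely
presented, finitely many of them would suffice, contrary to
Proposition~\ref{prop:minimal}. A word of length $\ell$ in $f_0,f_1$ is
rewritten in one pass as $wf_0^\epsilon$ with $|w|\le\ell$, and it reaches its
normal form after at most $\ell/2$ replacements of subwords. This solves the
word problem in polynomial time.

2. The relations hold in $W_n$, since $c_n=U^nf_0$ sends all of level $n$ to
$1^n$. In the monoid that they present we have $c_ns=c_n$ for every $s$, and the
same is then true of $U^n=c_nf_0$ and $D^n=f_0c_n$. In particular the rules
$R_m$ with $m\ge n$ hold there too, so every element has a normal form. If its
height is at least $n$, delete everything after the first occurrence of $U^n$ or
$D^n$. Every element is thus represented by
\begin{itemize}
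\item a normal form of height less than $n$, or
\item a normal form $(v,0,0)$ with $v\in\{0,1\}^n$.
\end{itemize}
On level $n$, the forms of the first kind are distinct and nonconstant by
Proposition~\ref{prop:distinct}, while $(v,0,0)$ is the constant $v$ by
Lemma~\ref{lem:action}. So all these representatives are distinct in $W_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
Counting the representatives gives
\[
 |W_n|=\sum_{N=0}^{n-1}2^N\cdot(N+1)\cdot2+2^n=2+(2n-1)2^n .
\]
Hence $\log|W_n|=O(n)$, and the dimension is $0$.
\end{proof}

\section{Growth functions}

\subsection{Growth series}

\begin{proof}[Proof of Theorem~\ref{th:series}]
Each element of $F$ is represented by a unique word in $f_0,f_1$ that does not
contain $f_0f_0$; call this word its \emph{spelling}. An element that is not a
normal form can be written in $F$ as $g\lambda h$, where $\lambda$ is the
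left-hand side of some $r_p$. The word $\lambda$ does not contain $f_0f_0$, and
it begins and ends with $f_1$. It therefore survives in the spelling, which
$r_p$ then shortens. Consequently a shortest word for $s\in S$ is the spelling
of a normal form, and so of the unique normal form of $s$.

Since $D^m=f_0c_m$ and $U^m=c_mf_0$, the spelling of
$Z_1^{m_1}\cdots Z_r^{m_r}f_0^\epsilon$ is
\[
 f_0^{\alpha}\,c_{m_1}\cdots c_{m_{r-1}}\,c_{m_r}\,f_0^{\beta},
\]
and the four choices of $(Z_1,\epsilon)$ give the four choices of
$\alpha,\beta\in\{0,1\}$. The word $c_m$ has $2m-1$ letters. Using~\eqref{eq:runs},
and adding the elements $1$ and $f_0$, we get
\[
 \Delta_S(X)=1+X+(1+X)\cdot\Psi(X)\cdot\frac{X}{1-X^2}\cdot(1+X),
\]
which is the first formula. The defining relations preserve the parity of the
length of a word, and any word can be padded with $f_0^2$. So the products of
exactly $n$ generators are the elements of lengths $n,n-2,n-4,\dots$, which
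gives the second formula. The third holds by definition.
\end{proof}

\subsection{Asymptotics}\label{sec:asymptotics}

Put $A=\pi^2/24$ and $t=\sqrt{A/n}$, so that $t\to0$ as $n\to\infty$.

\begin{lemma}\label{lem:saddle}
Let $Q(X)=P(X)/(1-X)^d$, where $d\ge0$ is an integer and $P$ is a polynomial
with $P(1)\ne0$. The coefficient of $X^n$ in $Q(X)\Psi(X)$ is asymptotic to
\[
 P(1)\,t^{-d}\cdot\frac{t^{3/2}e^{2A/t}}{2\sqrt{\pi A}}.
\]
\end{lemma}

\begin{proof}
Expanding the logarithm of each factor of $\Psi$ gives, for
$\operatorname{Re}z>0$,
\[
 L(z):=\log\Psi(e^{-z})=\sum_{m\ge1}\frac{(-1)^{m-1}}{2m\sinh mz}.
\]
By Cauchy's formula the coefficient equals
\[
 \frac1{2\pi}\int_{-\pi}^{\pi}Q(e^{-z})\,e^{L(z)+nz}\,d\theta,
 \qquad z=t+i\theta .
\]
On the whole path $|e^{nz}|=e^{A/t}$ and $Q(e^{-z})=O(t^{-d})$.

First let $3t\le|\theta|\le\pi$. As $|\sinh mz|\ge mt$, the terms of $L$ with
$m\ge2$ have total modulus at most $(\pi^2/6-1)/(2t)<0.33/t$. The first term has
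real part
\[
 \frac{\sinh t\,\cos\theta}{2(\sinh^2t+\sin^2\theta)}
 \le\frac{\sinh t}{2\sin^23t}\sim\frac1{18t};
\]
for $|\theta|\ge\pi/2$ the inequality holds because $\cos\theta\le0$. So
$\operatorname{Re}L(z)\le0.4/t$ for small $t$, and this range contributes
$O(t^{-d}e^{(A+0.4)/t})$. That is negligible, since $A>0.41$.

Now let $|\theta|\le3t$. With $h(\zeta)=1/(\zeta\sinh\zeta)-1/\zeta^2$, the
identity $\sum_{m\ge1}(-1)^{m-1}/(2m^2)=A$ gives
\[
 L(z)-\frac Az=\frac z2\sum_{l\ge1}\bigl(h((2l-1)z)-h(2lz)\bigr)=O(t).
\]
Indeed, the sum is bounded by the integral of $|h'|$ along the ray through $z$,
and in the sector $|\operatorname{Im}\zeta|\le3\operatorname{Re}\zeta$ the
function $h'$ is continuous, also at $0$, and is $O(|\zeta|^{-3})$ at infinity.
Substitute $\theta=t^{3/2}x$, where $|x|\le3/\sqrt t$. Then
\[
 \frac Az+nz=\frac{2A}t-\frac{Ax^2}{1+ix\sqrt t},\qquad
 \operatorname{Re}\frac{Ax^2}{1+ix\sqrt t}\ge\frac{Ax^2}{10},
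\]
and $t^dQ(e^{-z})\to P(1)$ for each fixed $x$. By dominated convergence, the
contribution of this range is asymptotic to
\[
 \frac{P(1)\,t^{3/2-d}e^{2A/t}}{2\pi}\int_{-\infty}^{\infty}e^{-Ax^2}dx,
\]
and the integral equals $\sqrt{\pi/A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:estimates}]
We have $1/t=\sqrt{24n}/\pi$ and $2A/t=\pi\sqrt{n/6}$. For $Q=1$,
Lemma~\ref{lem:saddle} is therefore formula~\eqref{eq:q}, and in general it says
that the coefficient is asymptotic to $P(1)(\sqrt{24n}/\pi)^dq(n)$. By
Theorem~\ref{th:series}, the series $\Delta_S$, $\Gamma_{I_2}$ and $\Gamma_S$
differ by series with bounded coefficients from
\[
 \frac{X(1+X)}{1-X}\Psi(X),\qquad
 \frac{X}{(1-X)^2}\Psi(X),\qquad
 \frac{X(1+X)}{(1-X)^2}\Psi(X).
\]
The pairs $(P(1),d)$ are $(2,1)$, $(1,2)$ and $(2,2)$, and they give the three
estimates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
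Since $1<\pi/\sqrt6<2$, both functions lie between $\exp\sqrt n$ and
$\exp\sqrt{4n}$ for large $n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BRS}
L.~Bartholdi, I.~I.~Reznykov and V.~I.~Sushchansky,
\emph{The smallest Mealy automaton of intermediate growth},
arXiv:math/0407312 (2004); J.~Algebra \textbf{295} (2006), 387--414.
Our comparisons refer to the arXiv text.

\bibitem{FMT}
P.~L.~Ferrari, M.~Mungan and M.~M.~Terzi,
\emph{The Preisach graph and longest increasing subsequences},
arXiv:2004.03138 (2020).

\bibitem{G}
R.~I.~Grigorchuk,
\emph{On cancellative semigroups with polynomial growth} (Russian),
Mat. Zametki \textbf{43} (1988), 305--319.

\bibitem{N}
D.~J.~Newman,
\emph{A simplified proof of the partition formula},
Michigan Math.~J. \textbf{9} (1962), 283--287.

\bibitem{O}
\emph{The On-Line Encyclopedia of Integer Sequences}, sequence A000700.

\bibitem{RS}
I.~I.~Reznykov and V.~I.~Sushchansky,
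\emph{Two-state Mealy automata of intermediate growth over a two-letter
alphabet}, Math. Notes \textbf{72} (2002), 90--104.

\bibitem{TM}
M.~M.~Terzi and M.~Mungan,
\emph{State transition graph of the Preisach model and the role of return point
memory}, arXiv:2001.08486 (2020).

\end{thebibliography}

\end{document}
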